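\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}

\title{\textbf{Structural Rounding under Edge Deletions:}\\ The Optimal Loss Is a Factor of Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Structural rounding, due to Demaine et al., handles a graph that is $\gamma$ edits away from a tractable class by editing it, solving the problem there, and lifting the solution back. The error is proportional to $\alpha\gamma$, where $\alpha$ is the approximation ratio of the editing algorithm. For edge deletions and treewidth $w$, the original results have $\alpha=O(\log n\log\log n)$. Later work gives $O(\log w)$ for problems that also tolerate vertex deletions, and an absolute constant on graphs of bounded degree.

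We replace $\alpha$ by $2+\eps$ on all graphs, for every problem that also tolerates vertex deletions at any constant cost. This includes \textsc{Vertex Cover}, \textsc{Feedback Vertex Set}, \textsc{Independent Set}, \textsc{Dominating Set} and \textsc{Edge Dominating Set}. The algorithm is deterministic and runs in polynomial time whenever $w\log w=O(\log n)$. We also prove a matching lower bound: under the Unique Games Conjecture, no polynomial-time algorithm improves the constant $2$ in this generality, whether or not it edits the graph.
\end{abstract}

\section{Introduction}

An algorithm designed for a graph class may become useless when a few stray edges are added to its input. The \emph{structural rounding} framework of Demaine et al.~\cite{DGK} repairs this in three steps: edit the graph into the class, solve the problem on the edited graph, and lift the solution to the input.

Suppose that one edit worsens the optimum by at most $c'$ and can be undone at cost $c$, and that the problem has a $\rho$-approximation on the edited graph. For a minimization problem and a graph within $\delta\cdot\opt$ edits of the class, the main theorem of~\cite[Theorem~4.1]{DGK} gives the ratio
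\begin{equation}\label{eq:old}
(1+c'\alpha\delta)\,\rho+c\,\alpha\delta .
\end{equation}
Here $\alpha$ is the approximation ratio of the editing algorithm. It would be $1$ if the best edits were handed to us, so it measures the price of not knowing them. This paper determines that price when the edits are edge deletions, the class has bounded treewidth, and the problem also tolerates vertex deletions.

\subsection{Our Results: Structural Rounding}

Call a problem \emph{vertex-robust} if it satisfies the hypotheses of the framework for vertex deletion too, with arbitrary constants. For such problems, Theorem~\ref{thm:main} improves~\eqref{eq:old} to
\[
\bigl(1+(2c'+\eps)\delta\bigr)\rho+(2c+\eps)\delta ,
\]
where $\rho$ is the ratio available on graphs of treewidth $O(w/\eps^2)$. The coefficients of $\delta$ do not depend on $n$, on $w$, on the maximum degree, or on the constants for vertex deletion.

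For example, \textsc{Dominating Set} has a $(1+(2+\eps)\delta)$-approximation on graphs within $\delta\cdot\opt$ edge deletions of treewidth $w$, for $w\log w=O(\log n)$. In the same range, the ratio in~\cite{DGK} is $1+O(\delta\log n\log\log n)$. The method also applies to graphs near a minor-free class (Theorem~\ref{thm:minor}).

The constant $2$ is optimal. Under the Unique Games Conjecture (UGC), for all $\delta,\eps>0$ there are a width $w$ and a vertex-robust problem with $c'=0$ and $c=\rho=1$ for which the ratio $1+(2-\eps)\delta$ is NP-hard to achieve (Corollary~\ref{cor:hard}). A proof of the UGC appears in a recent preprint~\cite{UGT}; with it, our lower bounds need only $\mathrm P\ne\mathrm{NP}$.

Two cases of~\cite{DGK} are not improved here: closeness measured in vertex deletions, and \textsc{Max-Cut} on graphs of unbounded degree, which is not vertex-robust.

\subsection{Our Results: Editing}

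Let $\gamma$ be the least number of edge deletions that give treewidth at most $w$. We reach treewidth $O(w/\eps^2)$ by deleting $(2+\eps)\gamma$ edges and $\eps\gamma$ vertices (Theorem~\ref{thm:edit}). Under the UGC the factor $2$ cannot be lowered, even if the output width may be any function of $w$. Table~\ref{tab} compares the known bounds.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Source & Ratio $\alpha$ & Deletes & Time for fixed $\eps$\\
\hline
\cite{BRU}, used in \cite{DGK} & $O(\log n\log\log n)$ & edges & $n^{O(1)}$\\
\cite{GLLMW} & $O(\log w)$ & vertices & $2^{O(w^3\log^2w)}n^{O(1)}$\\
\cite{GLLMW} & $3+\eps$ & edges & exponential in the maximum degree\\
Theorem~\ref{thm:edit} & $2+\eps$ & edges, $\eps\gamma$ vertices & $w^{O(w)}n^{O(1)}$\\
\hline
Corollary~\ref{cor:hard} & \multicolumn{3}{l|}{$2-\eps$ is NP-hard under the UGC}\\
\hline
\end{tabular}
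\caption{Editing a graph that is $\gamma$ edge deletions from treewidth $w$. The output width is $O(w\log w)$ in~\cite{BRU}, $w$ in~\cite{GLLMW}, and $O(w/\eps^2)$ here.}\label{tab}
\end{table}

\subsection{Related Work}

\paragraph{Optimization near a tractable class.}
Chan and Har-Peled~\cite{CH} and Bansal, Reichman and Umboh~\cite{BRU} approximate \textsc{Independent Set} on planar graphs with added edges, with error linear in their number. Kratsch and Kunz~\cite{KK} obtain small additive errors for several specific problems in terms of vertex-deletion distance, often without editing.

\paragraph{Editing algorithms.}
The closest work is that of Gupta, Lee, Li, Manurangsi and W{\l}odarczyk~\cite{GLLMW}. They shrink a solution repeatedly by separating its vertices into small groups. For the edge version of this separation problem, with groups of size $k$, they give a local-search $2$-approximation running in time $n^{k+O(1)}$. We use both ideas. Their application to edge editing needs bounded degree, and their lower bound for it is APX-hardness. W{\l}odarczyk~\cite{Wlo} handles vertex weights, with a ratio that grows with $w$.

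\paragraph{The factor two.}
The same constant arises in Kleinberg--Tardos rounding~\cite{KT}. It is known to be optimal for correlated sampling~\cite{BGH} and, under the UGC, for uniform metric labeling~\cite{MNRS}. In those problems the labels are prescribed. An editing algorithm may choose any pieces of bounded treewidth, so a different lower-bound argument is needed.

\section{Techniques}

\subsection{Editing to Bounded Treewidth}

We mark a set of $O(\gamma)$ \emph{terminals} whose removal leaves treewidth $O(w)$, and cut the graph into pieces with few terminals each. Local search pays for each element of a reference cut once per piece that it touches. A stray edge touches at most two pieces. The vertex separators supplied by treewidth may have huge degree, but they touch few pieces in total if components are grouped properly. To enumerate these groups efficiently, we first delete the few vertices that are highly connected to the terminals.

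\subsection{Hardness}

Consider a partition of a product space into small parts, and sum over the coordinates the probability that resampling that coordinate changes the part. Partitioning by one coordinate gives a sum of at most $1$. We show that the sum is at least $2-o(1)$ when no coordinate is influential. Informally, a point leaves its part either by losing the feature that put it there or by acquiring the feature of another part, and without an influential coordinate these events are almost disjoint. Our reduction hides the good coordinate behind the solution of a unique game.

\section{Preliminaries}

For a vertex set $S$, let $N(S)$ be the set of its neighbors outside $S$, and let $N[S]=S\cup N(S)$. The function $S\mapsto|N(S)|$ is submodular, and submodular functions can be minimized in polynomial time. A graph is \emph{$\gamma$-close} to a class if deleting at most $\gamma$ edges puts it in the class. We assume $w\ge1$ and $0<\eps\le1$ throughout.

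\begin{definition}[\cite{DGK}]
A minimization problem is \emph{stable} under an edit operation with constant $c'$ if $k$ edits increase the optimum by at most $c'k$. It is \emph{liftable} with constant $c$ if a solution after $k$ edits can be turned, in polynomial time, into a solution of the original instance that costs at most $ck$ more. For maximization the directions are reversed.
\end{definition}

A problem is \emph{vertex-robust} if it is stable and liftable under vertex deletion with some constants $b'$ and $b$. As in~\cite{DGK}, instances may carry annotations that a deletion updates.

\begin{theorem}[Korhonen~\cite{Kor}]\label{thm:kor}
Given $G$ and $k$, in time $2^{O(k)}n$ one can find a tree decomposition of width at most $2k+1$ or conclude that $\tw(G)>k$.
\end{theorem}

A \emph{unique game} is a loopless multigraph with an alphabet $[R]$ and, on each edge, a bijection between the labels of its ends. A labeling satisfies an edge if it respects that bijection. The \emph{value} of the game is the largest fraction of edges that can be satisfied. The problem \textsc{Min-UG} asks to minimize the number of violated edges. The UGC~\cite{Khot} states that for each $\eta>0$ there is an $R$ for which it is NP-hard to distinguish value at least $1-\eta$ from value at most $\eta$.

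We may assume that the game is $D$-regular for a constant $D=D(\eta)$, by the zig-zag construction~\cite{RVW}. Take the half-edges as new vertices, and place a regular expander of constant degree on the half-edges at each old vertex. The new edges are the walks consisting of an expander step, an old edge and an expander step, and they inherit the old constraint. The value does not decrease. Conversely, let $\psi$ be the normalized indicator vector of a new labeling. Let $B$ be the expander walk, $J$ the averaging over the half-edges at each old vertex, and $P$ the permutation matrix of the constraints. If $\|B-J\|\le\eta$, the labeling has value $\langle B\psi,PB\psi\rangle\le\langle J\psi,PJ\psi\rangle+2\eta$. The first term on the right is the expected value of a random labeling of the old game.

\section{Structural Rounding}

\subsection{General Framework}

\begin{theorem}\label{thm:main}
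Fix $\eps>0$. Let $\Pi$ be a vertex-robust problem that is stable and liftable under edge deletion with constants $c'$ and $c$. There is a constant $\beta=O_\Pi(1/\eps^2)$ with the following property. If $\Pi$ has a polynomial-time $\rho$-approximation on graphs of treewidth at most $\beta w$, then on graphs $(\delta\cdot\opt)$-close to treewidth $w$ it has an approximation of ratio
\[
\bigl(1\pm(2c'+\eps)\delta\bigr)\rho\pm(2c+\eps)\delta ,
\]
with $+$ for minimization and $-$ for maximization. The running time is $w^{O(w)}n^{O(1)}$. The same holds with the vertex constants $b',b$ in place of $c',c$.
\end{theorem}

\begin{proof}
Let $\gamma\le\delta\cdot\opt(G)$ be the edit distance. Apply Theorem~\ref{thm:edit} below with accuracy $\eps'$ and $\Lambda=\lceil1/\eps'\rceil$. It returns an edge set $Y$ and a vertex set $Z$ with $|Y|\le(2+\eps')\gamma$ and $|Z|\le3\eps'\gamma$, such that $G'=G-Y-Z$ has treewidth $O(w/\eps'^2)$. If $\eps'$ is a small enough multiple of $\eps$, then
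\[
c'|Y|+b'|Z|\le(2c'+\eps)\gamma\qquad\text{and}\qquad c|Y|+b|Z|\le(2c+\eps)\gamma .
\]
Find a $\rho$-approximate solution for $G'$, lift it to $G-Y$, and then lift it to $G$. For minimization its cost is at most
\[
\rho\cdot\opt(G')+(2c+\eps)\gamma\le\rho\bigl(\opt(G)+(2c'+\eps)\gamma\bigr)+(2c+\eps)\gamma .
\]
Maximization is symmetric. For the last statement, delete one endpoint of each edge of $Y$ instead of the edge.
\end{proof}

\subsection{Applications}

\begin{corollary}
Fix $\eps>0$ and let $w\log w=O(\log n)$. On graphs $(\delta\cdot\opt)$-close to treewidth $w$, there are polynomial-time $(1+(2+\eps)\delta)$-approximations for \textsc{Vertex Cover}, \textsc{Feedback Vertex Set}, \textsc{Edge Dominating Set}, and \textsc{Dominating Set} with any fixed radius. There are $(1-(2+\eps)\delta)$-approximations for \textsc{Independent Set} and for \textsc{Max-Cut} on graphs of bounded degree.
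\end{corollary}

\begin{proof}
Under vertex deletion, $(b',b)=(0,1)$ for \textsc{Vertex Cover}, \textsc{Feedback Vertex Set} and annotated \textsc{Dominating Set}, and $(b',b)=(1,0)$ for \textsc{Independent Set}~\cite[Section~4]{DGK}. (The annotation records which vertices still need to be dominated.)

\textsc{Edge Dominating Set} also has constants $(0,1)$. When $v$ is deleted, replace each solution edge $uv$ by a remaining edge at $u$, if there is one. To lift, add one edge at $v$. \textsc{Max-Cut} has $(c',c)=(1,0)$, and $(b',b)=(\Delta,0)$ for maximum degree $\Delta$.

All these problems can be solved exactly in time $t^{O(t)}n^{O(1)}$ on graphs of treewidth $t$, by Theorem~\ref{thm:kor} and the dynamic programs listed in~\cite[Table~2]{DGK}. So $\rho=1$.
\end{proof}

\begin{theorem}\label{thm:minor}
Fix a graph $H$, an integer $t$ and $\eps>0$. Let $\Pi$ be as in Theorem~\ref{thm:main} and solvable in polynomial time on graphs of bounded treewidth. Suppose $G$ is $\gamma$-close to the $H$-minor-free graphs, and we are given $T\subseteq V(G)$ with $\tw(G-T)\le t$. Then in polynomial time we can find a solution with additive error at most $(2c+2c'+\eps)\gamma+\eps|T|$.
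\end{theorem}

\begin{proof}
For any constants $\Lambda$ and $\theta$, Lemmas~\ref{lem:minordiv} and~\ref{lem:sep} give $Y,Z$ with $|Y|+\Lambda|Z|\le2\gamma+\Lambda\theta(|T|+2\gamma)$ and $\tw(G-Y-Z)\le t+\ell$, where $\ell$ is a constant. Solving exactly and lifting gives error at most $(c+c')|Y|+(b+b')|Z|$. Choose $\Lambda$ large and then $\theta$ small.
\end{proof}

For \textsc{Vertex Cover} and \textsc{Feedback Vertex Set}, take $T$ to be a $2$-approximate solution. For \textsc{Independent Set}, take $T=V(G)$, which has size $O_H(\opt+\gamma)$. For fixed $\delta$, these problems thus have ratio $1\pm(2\delta+\eps)$ on graphs $(\delta\cdot\opt)$-close to being $H$-minor-free.

\section{Editing Algorithms}

\begin{theorem}\label{thm:edit}
Let $\gamma$ be the least number of edge deletions that reduce the treewidth of $G$ to at most $w$. Given $G$, $w$, $\eps$ and an integer $\Lambda\ge1$, one can deterministically find $Y\subseteq E(G)$ and $Z\subseteq V(G)$ with
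\[
|Y|+\Lambda|Z|\le(2+\eps)\gamma\qquad\text{and}\qquad\tw(G-Y-Z)\le W=O(\Lambda w/\eps),
\]
in time $W^{O(W)}n^{O(1)}$.
\end{theorem}

\subsection{Divisions}

Let $G=(V,E)$, let $T\subseteq V$ be a set of terminals, and let $F\subseteq E$. The set $F$ appears only in the analysis. Put $\mu(v)=\mathbf 1[v\in T]+\deg_F(v)$, so that $\mu(V)=|T|+2|F|$.

\begin{definition}
An \emph{$\ell$-division} of $G-F$ is a partition of $V$ into a set $X$ and \emph{parts} $P$, such that every part satisfies $N_{G-F}(P)\subseteq X$ and $\mu(P)+|N_{G-F}(P)|\le\ell$. Its \emph{size} is $|X|+\sum_P|N_{G-F}(P)|$.
\end{definition}

Parts need not be connected. The next two lemmas adapt standard arguments, from~\cite{FLMS,GLLMW} and~\cite{Fre} respectively.

\begin{lemma}\label{lem:div}
If $\tw(G-F)\le w$, then for each $k\ge1$ there is a $(k+2w+2)$-division of size at most $8(w+1)\mu(V)/k$.
\end{lemma}

\begin{proof}
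Take a rooted binary tree decomposition of $G-F$ of width at most $w$, and place the weight $\mu(v)$ at the highest node containing $v$. Process the nodes from the leaves up. Whenever the weight remaining in the current subtree exceeds $k$, mark its root and remove that weight. Then close the marked set under least common ancestors. There are now $m\le2\mu(V)/k$ marked nodes. Each component of unmarked nodes has weight at most $k$ and at most two marked neighbors.

Let $X$ be the union of the marked bags. For each unmarked component, form a part from the vertices of its bags that are not in $X$. The neighbors of this part lie in the adjacent marked bags. The tree has maximum degree $3$, so the size is at most $m(w+1)+3m(w+1)$.
\end{proof}

\begin{lemma}\label{lem:minordiv}
For all $H$, $t$ and $\theta>0$ there is an $\ell$ with the following property. If $G-F$ is $H$-minor-free and $\tw(G-T)\le t$, then there is an $\ell$-division of size at most $\theta\mu(V)$.
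\end{lemma}

\begin{proof}
An $H$-minor-free graph of treewidth $s$ has a grid minor of side $\Omega_H(s)$~\cite{DH}, and every model of the grid of side $t+2$ contains a terminal. So a subgraph of $G-F$ with at most $x$ terminals, $x\ge1$, has treewidth at most $\kappa\sqrt x-1$, where $\kappa=\kappa(H,t)$.

Start with the single part $V$. While a part $P$ has load $x=\mu(P)+|N_{G-F}(P)|>\ell$, split it using a $2/3$-balanced separator of its closed neighborhood in $G-F$, with weights $\mu$ on $P$ and $1$ on its neighbors. The separator has at most $\kappa\sqrt x$ vertices, which we put into $X$. The two new loads are at most $a_ix+\kappa\sqrt x$, where $a_1+a_2=1$ and $a_i\in[1/3,2/3]$. For large $\ell$ they are less than $x$.

The function $g(x)=6\kappa(x\sqrt{3/\ell}-\sqrt x)$ is nonnegative and increasing for $x\ge\ell/3$. Since $\sqrt{a_1}+\sqrt{a_2}\ge4/3$, for large $\ell$ we have $\kappa\sqrt x+\sum_ig(a_ix+\kappa\sqrt x)\le g(x)$. By induction, the separators used for a part of load $x$ have total size at most $g(\max\{x,\ell/3\})=O(\kappa x/\sqrt\ell)$. Each separator vertex adds at most $3$ to the size of the division.
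\end{proof}

\subsection{Separating the Terminals}

\begin{lemma}\label{lem:sep}
Given $G$, $T$, $\Lambda$ and $\ell\ge2$, in time $\ell^{O(\ell)}(\Lambda n)^{O(1)}$ one can find $Y\subseteq E$ and $Z\subseteq V$ such that each component of $G-Y-Z$ has at most $\ell$ terminals and the following holds. For every $F\subseteq E$ such that $G-F$ has an $\ell$-division of size $s$,
\[
|Y|+\Lambda|Z|\le2|F|+\Lambda s .
\]
\end{lemma}

Let $\hat G$ be $G$ with each edge subdivided once. We identify each edge with its subdividing vertex. Give these vertices weight $\wt=1$ and the original vertices weight $\wt=\Lambda$.

For each vertex $v$ of $\hat G$, use maximum flow to find a smallest set $\Gamma(v)\not\ni v$ that meets every path from $v$ to $T\setminus\{v\}$. Call $v$ a \emph{hub} if $|\Gamma(v)|>\ell$, and let $G^\circ$ be $\hat G$ without its hubs. In this subsection, neighborhoods without a subscript are taken in $G^\circ$. Define the submodular function
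\[
\phi(S)=|N(S)|+|S\cap T|,\qquad S\subseteq V(G^\circ).
\]
Say that two components of $G^\circ[S]$ \emph{touch} if they have a common neighbor in $G^\circ$. A nonempty set $S$ is \emph{linked} if each of its components contains a terminal and the touching relation connects all its components. We enumerate linked sets by branching on minimum cuts, in the style of~\cite{CLL}.

\begin{lemma}\label{lem:enum}
In time $\ell^{O(\ell)}n^{O(1)}$ one can list a family $\mathcal A\ni\emptyset$ of sets of at most $\ell$ terminals such that every linked $S$ with $\phi(S)\le\ell$ has $S\cap T\subseteq A$ for some $A\in\mathcal A$.
\end{lemma}

\begin{proof}
Let $\lambda(U)$ be the minimum of $\phi$ over the supersets of $U$. By submodularity there is a largest minimizer $M(U)$, which contains all the others and can be computed in polynomial time.

Start a search from $U=\{v\}$ for each terminal $v$ of $G^\circ$. If $\lambda(U)>\ell$, stop. Otherwise put $M=M(U)$, list $M\cap T$, and recurse on $U\cup\{u\}$ for each $u\in V(G^\circ)\setminus M$ that lies in
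\[
N(M)\cup\bigcup_{v\in N(M)}\Gamma(v).
\]
There are at most $\ell(\ell+1)$ branches, and $\lambda$ strictly increases in each. This gives the time bound.

Let $S$ be linked with $\phi(S)\le\ell$. We follow a branch on which $U\subseteq S$, so that $\lambda(U)\le\ell$. It suffices to show that if $S\not\subseteq M$, then some branching vertex lies in $S$. This is clear if $S$ meets $N(M)$. Otherwise each component of $S$ lies inside $M$ or is disjoint from $N[M]$, and both kinds occur. Hence a component inside $M$ and a component $K$ disjoint from $N[M]$ have a common neighbor $v$, which must lie in $N(M)$. There is a path from $v$ through $K$ to a terminal of $K$, so $\Gamma(v)$ meets $K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
We maintain a set $C$, initially $V(G^\circ)$, such that each component of $G^\circ-C$ has at most $\ell$ terminals. Call $S\subseteq V(G^\circ)$ \emph{admissible} if $S\cap T\subseteq A$ for some $A\in\mathcal A$, and put
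\[
C_S=(C\cup N[S])\setminus S .
\]
Each component of $G^\circ-C_S$ lies in $S$ or in a component of $G^\circ-C$. So replacing $C$ by $C_S$ preserves the invariant.

The function $\wt(C_S)=\wt(C\cup N[S])-\wt(S)$ is submodular in $S$, so we can find the best $S$ for each $A$. We make such replacements while they reduce the weight, which happens at most $|E|+\Lambda n$ times. At the end,
\begin{equation}\label{eq:local}
\wt(C\cap N[S])\le\wt(N(S))\qquad\text{for every admissible }S.
\end{equation}
Let $Y\cup Z$ consist of $C$ and the hubs.

Now fix $F$ and an $\ell$-division with separator set $X$. For a part $P$, let $\hat P$ consist of $P$ and the edges of $G-F$ incident to $P$. Then $|N_{\hat G}(\hat P)|+|P\cap T|\le\ell$, so no vertex of $P$ is a hub. Subdividing vertices have degree two and are not hubs either. Hence all hubs lie in $X$.

Within each $\hat P$, group the components that contain terminals into maximal linked sets. These have $\phi\le\ell$, so they are admissible. Those from the same part have disjoint neighborhoods. Let $S_0$ consist of all remaining vertices of $\hat G$ outside $X\cup F$. It has no terminals, so it is admissible too. All these sets are disjoint, and their neighborhoods lie in $X\cup F$.

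Sum~\eqref{eq:local} over these sets, and add the weight of all vertices of $\hat G$ that lie in no $N[S]$, including the hubs. The result is an upper bound on $|Y|+\Lambda|Z|$ to which only elements of $F\cup X$ contribute. An element of $F$ has degree two, so it is counted at most twice. A vertex of $X$ is counted at most once for each part adjacent to it in $G-F$, and at most once more. The total is at most $2|F|+\Lambda s$.
\end{proof}

\subsection{Choosing the Terminals}

\begin{proof}[Proof of Theorem~\ref{thm:edit}]
Fix $F$ with $|F|=\gamma$ and $\tw(G-F)\le w$. We maintain a set $T$, initially $V$, with $\tw(G-T)\le4w+1$.

In one round, apply Lemma~\ref{lem:sep} with vertex weight $1$ and $\ell=18(w+1)$. Let $Z'$ consist of $Z$ and one endpoint of each edge of $Y$. Lemma~\ref{lem:div} with $k=16(w+1)$ gives $|Z'|\le3\gamma+|T|/2$.

Run Theorem~\ref{thm:kor} with parameter $2w$ on each component of $G-Z'$. Deleting an edge lowers treewidth by at most one. So a component reported to have treewidth above $2w$ contains at least $w+1$ edges of $F$. It has at most $18(w+1)$ terminals, so all such components together have at most $18\gamma$ terminals. Replace $T$ by these terminals together with $Z'$.

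The invariant still holds, and the new set has size at most $21\gamma+|T|/2$. After $\lceil\log_2n\rceil+1$ rounds we have $|T|\le42\gamma$, and so $\mu(V)\le44\gamma$.

Finally, apply Lemma~\ref{lem:sep} with vertex weight $\Lambda$ and $\ell=k+2w+2$, where $k=\lceil352\Lambda(w+1)/\eps\rceil$. By Lemma~\ref{lem:div}, $|Y|+\Lambda|Z|\le(2+\eps)\gamma$. Each component of $G-Y-Z$ has at most $\ell$ terminals, so its treewidth is at most $4w+1+\ell$.
\end{proof}

\section{Hardness Results}

\begin{theorem}\label{thm:hard}
Assume the UGC. For each $\eps>0$ there are constants $w$ and $\Delta$ and a constant alphabet size for which the following is NP-hard. Given an integer $\gamma\ge1$ and an instance of \textsc{Min-UG} on a simple graph of maximum degree at most $\Delta$, distinguish these cases:
\begin{itemize}
\item[\textup{Yes:}] $\opt\le\eps\gamma$, and deleting at most $\gamma$ edges leaves components with at most $w$ vertices.
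\item[\textup{No:}] $\opt\ge(2-\eps)\gamma$.
\end{itemize}
\end{theorem}

On graphs of degree at most $\Delta$, \textsc{Min-UG} has $(c',c)=(0,1)$ and $(b',b)=(0,\Delta)$. It can be solved exactly on graphs of bounded treewidth. So Theorem~\ref{thm:main} gives it the ratio $1+(2+\eps)\delta$.

\begin{corollary}\label{cor:hard}
Assume the UGC and $\mathrm P\ne\mathrm{NP}$, and fix $\delta,\eps>0$. There are $w$, $\Delta$ and an alphabet size for which no polynomial-time algorithm does either of the following.
\begin{enumerate}
\item Approximate \textsc{Min-UG} within $1+(2-\eps)\delta$ on graphs of degree at most $\Delta$ that are $(\delta\cdot\opt)$-close to treewidth $w$.
\item Given a graph $\gamma$-close to treewidth $w$, find $Y,Z$ with $|Y|+\Delta|Z|\le(2-\eps)\gamma$ such that $\tw(G-Y-Z)$ is bounded by a constant.
\end{enumerate}
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:hard} with $\eps'=\eps/(4+4\delta)$ and $w,\Delta\ge3$. By taking disjoint copies, assume $\gamma>4\delta/\eps$.

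For (1), add $m=\lceil\gamma/\delta\rceil$ disjoint unsatisfiable triangles, each of optimum $1$. A Yes instance is now $(\delta\cdot\opt)$-close to treewidth $w$. On it, the algorithm returns a solution of cost at most
\[
\bigl(1+(2-\eps)\delta\bigr)(m+\eps'\gamma)\le m+(2-\eps)\gamma+2\delta+(1+2\delta)\eps'\gamma<m+(2-\eps')\gamma .
\]
A No instance has no such solution. For (2), editing, solving and lifting gives cost at most $(\eps'+2-\eps)\gamma<(2-\eps')\gamma$ on a Yes instance.
\end{proof}

\subsection{Two Inequalities for Influences}

Let $\Omega$ be a finite probability space and let $f\colon\Omega^q\to\Sigma$. The \emph{influence} of coordinate $i$ is $I_i=\Pr[f(y)\ne f(y')]$, where $y$ is random and $y'$ is $y$ with coordinate $i$ resampled.

\begin{lemma}\label{lem:two}
For each $\eps>0$ there is $\tau_0>0$, independent of $q$, $\Omega$ and $\Sigma$, with the following property. If $I_i\le\tau_0$ for all $i$ and $\Pr[f=a]\le\tau_0$ for all $a$, then $I:=\sum_iI_i\ge2-\eps$.
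\end{lemma}

\begin{proof}
Let $\sigma\le1/2$ be small, and put $s=\sigma^2$, $\tau_0=\frac12\sigma^{1+1/s}$ and $\Phi(t)=t^{1+s}$. Write $\E_J$ for averaging over the coordinates in $J$. For $g\ge0$ define
\[
\Ent_J(g)=\E\,\Phi(g)-\E\,\Phi(\E_Jg).
\]
This functional is convex in $g$, as shown by Lata{\l}a and Oleszkiewicz~\cite{LO}. Indeed, Cauchy--Schwarz and the concavity of $1/\Phi''$ give $\Phi''(\E_Jg)(\E_Jh)^2\le\E_J[\Phi''(g)h^2]$ for $g>0$, so its second derivative in each direction $h$ is nonnegative. Convexity and homogeneity give
\begin{equation}\label{eq:conv}
\Ent_J(g+h)\le2^s\bigl(\Ent_J(g)+\Ent_J(h)\bigr),\qquad
\Ent_J(\E_{J'}g)\le\Ent_J(g)\quad\text{if }J\cap J'=\emptyset .
\end{equation}

For a label $a$, let $A_a=\mathbf 1[f=a]$ and $p_{a,i}=\E_iA_a$. Split $A_a=A_{a,i}+B_{a,i}$, where $A_{a,i}=A_a\mathbf 1[p_{a,i}\le\sigma]$. Let $D_i$ be the set with indicator $\sum_aA_{a,i}$. It consists of the points whose label is rare on their line in direction $i$. Put
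\[
m_{a,i}=\E[A_{a,i}\mid y_i],\qquad P=\sum_i\Pr[D_i],\qquad U=\sum_{a,i}\E\,\Phi(m_{a,i}).
\]
We bound $P+U$ from both sides.

\emph{Lower bound.} For $p>\sigma$ we have $p-p^{1+s}\le sp\ln(1/p)\le s(1-p)\le\sigma p(1-p)$. Since $I_i=\sum_a\E[p_{a,i}(1-p_{a,i})]$, this gives $\sum_a\Ent_i(B_{a,i})\le\sigma I_i$.

Averaging the coordinates one at a time, in increasing and in decreasing order, gives
\[
2\bigl(\E A_a-\Phi(\E A_a)\bigr)=\sum_i\bigl(\Ent_i(\E_{<i}A_a)+\Ent_i(\E_{>i}A_a)\bigr).
\]
By~\eqref{eq:conv}, the $i$th term on the right is at most
\[
2^s\bigl(2\,\Ent_i(B_{a,i})+\E\,\Phi(\E_{<i}A_{a,i})+\E\,\Phi(\E_{>i}A_{a,i})\bigr).
\]
The second inequality of~\eqref{eq:conv}, with $J$ and $J'$ the coordinates before and after $i$, rearranges to
\[
\E\,\Phi(\E_{<i}A_{a,i})+\E\,\Phi(\E_{>i}A_{a,i})\le\E A_{a,i}+\E\,\Phi(m_{a,i}).
\]
Summing over $a$ and using $\tau_0^s\le\sigma$, we obtain
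\begin{equation}\label{eq:low}
2(1-\sigma)\le2^s(2\sigma I+P+U).
\end{equation}

\emph{Upper bound.} The event that $y\in D_i$ and $f(y)\ne f(y')$ has probability at least $(1-\sigma)\Pr[D_i]$. In particular, $\Pr[D_i]\le2I_i\le\sigma^{1+1/s}$.

The disjoint event that $y\notin D_i$ and $y'\in D_i$ also forces $f(y)\ne f(y')$. Exchange the roles of $y$ and $y'$, and note that $y'$ is independent of $y_i$. This second event therefore has probability
\[
\sum_a\Pr[A_{a,i}(y)=1,\ y'\notin D_i]\ge\sum_a\E\bigl(m_{a,i}-\Pr[D_i]\bigr)_+ .
\]
For $m\in[0,1]$ we have $(m-\sigma^{1+1/s})_+\ge\Phi(m)-\sigma m$: the right side is nonpositive if $m\le\sigma^{1/s}$, and is at most $m-\sigma^{1+1/s}$ otherwise. Summing over $i$ gives $I\ge(1-\sigma)P+U-\sigma P$. Since $P\le2I$, it follows that $P+U\le(1+4\sigma)I$.

Together with~\eqref{eq:low}, this yields $I\ge2^{1-s}(1-\sigma)/(1+6\sigma)$, which tends to $2$ as $\sigma\to0$.
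\end{proof}

The second inequality is a standard form of the Kahn--Kalai--Linial argument~\cite{KKL}. We use it as Chawla et al.~\cite{CKKRS} do for cut problems. Write $x^k$ for $x$ with bit $k$ flipped.

\begin{lemma}\label{lem:kkl}
Let $g\colon\{0,1\}^N\to[-1,1]$ satisfy $\E|g(x)-g(x^k)|\le2\iota_k$ for all $k$, where $\sum_k\iota_k\le L$ and $\max_k\iota_k\le\tau$. Then $\Var(g)\le L/m+3^mL\sqrt\tau$ for every integer $m\ge1$.
\end{lemma}

\begin{proof}
Let $g_k(x)=(g(x)-g(x^k))/2$, so $|g_k|\le1$. We have $\sum_S|S|\hat g(S)^2=\sum_k\|g_k\|_2^2\le L$. Hence the Fourier weight above level $m$ is at most $L/m$. By the hypercontractive inequality $\sum_S3^{-|S|}\hat h(S)^2\le\|h\|_{4/3}^2$, the weight on levels $1,\dots,m$ is at most $3^m\sum_k\|g_k\|_{4/3}^2\le3^m\sum_k\iota_k^{3/2}$.
\end{proof}

\subsection{The Reduction}

Let $\mathcal U=(V,E)$ be a $D$-regular unique game with alphabet $[R]$, of value at least $1-\eta$ or at most $\eta$. Take $\eps$ rational and small, and let $\tau_0$ be given by Lemma~\ref{lem:two}. Let $Q=\mathbb F_2^r$, with $q=|Q|\ge6/\tau_0$. We will choose an integer $d$ large in terms of $\eps$ and $q$, and then $\eta\le\eps/(qd)$ small. None of these choices depends on $R$ or $D$.

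\paragraph{States.}
A \emph{cell} is a vertex or an edge of $\mathcal U$. A vertex has itself as its only end, and has label set $[R]$. An edge has two ends, and its labels are the $R$ pairs that satisfy it. Projection identifies the labels of an edge with the labels of either end.

For a tuple $\omega$ of $d$ cells, let $\Omega_\omega\subseteq V^d$ be the product of their sets of ends, and let $\Sigma_\omega$ be the product of their label sets. A \emph{state} is a triple
\[
(\omega,y,x),\qquad y=(y_i)_{i\in Q}\in\Omega_\omega^{Q},\qquad x=(x_a)_{a\in\Sigma_\omega}\in Q^{\Sigma_\omega}.
\]
We view $y$ as a matrix with $q$ rows and $d$ columns. In a random state the cells $\omega_j$ are independent, each a uniform vertex or a uniform edge with probability $1/2$, and $y$ and $x$ are uniform given $\omega$. Write $\omega^{j\to u}$ for $\omega$ with $\omega_j$ replaced by the vertex $u$.

\paragraph{Vertices.}
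The vertices of the new game are the states, modulo two identifications.
\begin{itemize}
\item \emph{Shift.} For $g\in Q$, identify $(\omega,y,x)$ with $(\omega,\tilde y,\tilde x)$, where $\tilde y_{i+g}=y_i$ for all $i$ and $\tilde x_a=x_a+g$ for all $a$.
\item \emph{Projection.} If $\omega_j$ is an edge and column $j$ of $y$ is constantly $u$, identify $(\omega,y,x)$ with $(\omega^{j\to u},y,x)$. Here $x$ is transported along the bijection $\Sigma_\omega\to\Sigma_{\omega^{j\to u}}$.
\end{itemize}
Projecting all constant columns gives a tuple $\bar\omega$ that is the same for all states of a vertex. The alphabet of the vertex is $\Sigma_{\bar\omega}$, which we identify with $\Sigma_\omega$. A labeling is thus a function $f(\omega,y,x)\in\Sigma_\omega$ that respects both identifications.

\paragraph{Constraints.}
Each constraint joins two states with the same $\omega$ and requires equal labels in $\Sigma_\omega$. We give the constraints weights so that the total weight violated by $f$ is
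\[
\cost(f)=\sum_{i\in Q}\Pr\bigl[f(\omega,y,x)\ne f(\omega,y^{(i)},x)\bigr]
+\frac{\eps}{r}\,\E\,\bigl|\{(a,t):f(\omega,y,x)\ne f(\omega,y,x^{a,t})\}\bigr| .
\]
Here $(\omega,y,x)$ is a random state, $y^{(i)}$ is $y$ with row $i$ resampled, and $x^{a,t}$ is $x$ with bit $t$ of $x_a$ flipped. A constraint joining two states of the same vertex is always satisfied and is omitted.

Each vertex lies in a bounded number of constraints. There is a constant multiple $N$ of $|V|^d$ such that $N$ times each weight is a bounded integer. Replace a constraint of weight $p$ by $Np$ paths of length two that enforce the same bijection. In polynomial time we obtain a simple graph of bounded degree, with alphabet size $R^d$ and $\opt=N\min_f\cost(f)$.

\subsection{Completeness}

\begin{lemma}\label{lem:yes}
If $\mathcal U$ has value at least $1-\eta$, then $\opt\le\eps N$, and deleting at most $(1+2\eps)N$ edges leaves components of bounded size.
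\end{lemma}

\begin{proof}
Take an optimal labeling of $\mathcal U$. Label each satisfied edge by the labels of its ends, and label the other edges arbitrarily. Let $f(\omega,y,x)$ be the resulting label of $\bar\omega$.

This labeling does not depend on $x$. It does not depend on $y$ either, unless $\omega$ contains a violated edge, which has probability at most $d\eta$. Hence $\cost(f)\le qd\eta\le\eps$.

Define the \emph{key} of a state to be the row $y_{x_a}\in V^d$, where $a=f(\omega,y,x)$. Both identifications preserve the key. Cut every constraint whose ends have different keys, by deleting one edge from each of its paths. We bound the weight of the cut constraints in three groups.
\begin{itemize}
\item Resampling constraints whose $\omega$ contains a violated edge have total weight at most $\eps$.
\item Any other resampling constraint is cut only if $i=x_a$. These have total weight at most $1$.
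\item A flip constraint is cut only if it flips a bit of $x_a$. These have total weight at most $\eps$.
\end{itemize}
The key is constant on each remaining component. A key leaves at most $(D+1)^d$ choices for $\omega$, so it belongs to a bounded number of states.
\end{proof}

\subsection{Soundness}

Let $h(\omega,y,a)\in[0,1]$ be defined for $a\in\Sigma_\omega$. Call $h$ \emph{consistent} if $h(\omega,y,a)=h(\omega^{j\to u},y,a)$ whenever column $j$ of $y$ is constantly $u$. Put $\bar h(\omega,a)=\E_yh(\omega,y,a)$. The next lemma shows that a consistent function rarely singles out a label. Its mechanism is that one coordinate among many barely affects an average, as in the work of Feige and Kilian~\cite{FK}.

\begin{lemma}\label{lem:light}
For all $q$, $B$, $\tau$ and $\eps$, the following holds when $d$ is large enough and $\eta$ is small enough, independently of $R$ and $D$. If $\mathcal U$ has value at most $\eta$, and $h$ is consistent with $\E_\omega\sum_a\bar h(\omega,a)\le B$, then
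\[
\Pr_\omega\bigl[\max_a\bar h(\omega,a)\ge\tau\bigr]\le\eps .
\]
\end{lemma}

\begin{proof}
Fix $\omega$ and $a$ with $\bar h(\omega,a)\ge\tau$. The columns of $y$ are independent, so
\[
\sum_j\Var\bigl(\E[h\mid\text{column }j]\bigr)\le\Var(h)\le1 .
\]
If $\omega_j$ is an edge with end $u$, then column $j$ is constantly $u$ with probability $2^{-q}$. In that case the conditional mean of $h$ is $\bar h(\omega^{j\to u},a)$. So all but $2^{q+2}/\tau^2$ of the edge coordinates $j$ satisfy
\begin{equation}\label{eq:persist}
\bar h(\omega^{j\to u},a)\ge\tau/2\qquad\text{for both ends $u$ of $\omega_j$.}
\end{equation}

Suppose the lemma fails. Choose $\omega$ at random and $j\in[d]$ uniformly. The fraction of edge coordinates in $\omega$ differs from $1/2$ by at most $d^{-1/2}$ in expectation. Hence the probability that $\omega_j$ is an edge and some $a$ satisfies~\eqref{eq:persist} is at least
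\[
\frac\eps2-\frac1{\sqrt d}-\frac{2^{q+2}}{\tau^2d}\ge\frac\eps4
\]
for large $d$. Conditioned on $\omega_j$ being an edge, this probability is at least $\eps/2$.

Given $j$ and the other cells of $\omega$, assign to each $u\in V$ the list
\[
\mathcal L(u)=\{a_j:\bar h(\omega^{j\to u},a)\ge\tau/2\}\subseteq[R].
\]
For a uniform $u$, its expected size is at most $4B/\tau$. So it exceeds $K=32B/(\tau\eps)$ with probability at most $\eps/8$. Since $\mathcal U$ is regular, with probability at least $\eps/4$ the two lists of a uniform edge have size at most $K$ and contain a satisfying pair. Choosing a random label from each nonempty list shows that $\mathcal U$ has value at least $\eps/(4K^2)$. This is a contradiction for small $\eta$.
\end{proof}

\begin{lemma}\label{lem:no}
If $\mathcal U$ has value at most $\eta$, then $\cost(f)\ge2-7\eps$ for every labeling $f$.
\end{lemma}

\begin{proof}
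Assume $\cost(f)\le2$. The function
\[
h(\omega,y,a)=\frac12\Pr_x[f(\omega,y,x)=a]+\frac1{2r}\sum_{t=1}^r\Pr_x\bigl[f(\omega,y,x)\ne f(\omega,y,x^{a,t})\bigr]
\]
is consistent, and $\E_\omega\sum_a\bar h(\omega,a)\le\frac12+\frac1\eps\le\frac2\eps$. Let $\tau$ be small in terms of $\eps$ and $q$, and choose $d$ and $\eta$ by Lemma~\ref{lem:light}. By that lemma and Markov's inequality, with probability at least $1-2\eps$ over $\omega$,
\[
\max_a\bar h(\omega,a)<\tau\qquad\text{and}\qquad\sum_a\bar h(\omega,a)\le2/\eps^2 .
\]
Fix such an $\omega$ and drop it from the notation. The numbers $\iota_{a,t}=\Pr_{y,x}[f(y,x)\ne f(y,x^{a,t})]$ are at most $2r\tau$, and their sum is at most $4r/\eps^2$.

For each $x$, let $I_i(x)$ be the influence of row $i$ on $f(\cdot,x)$, and let $P_a(x)=\Pr_y[f(y,x)=a]$. Lemma~\ref{lem:kkl} applies, with the bounds $\iota_{a,t}$, to each function $I_i$. It also applies to $\sum_a\chi_aP_a$ for every choice of signs $\chi_a$. So all these functions have variance at most some $\zeta$, where $\zeta\to0$ as $\tau\to0$ for fixed $\eps$ and $q$.

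Averaging over the signs gives $\sum_a\Var(P_a)\le\zeta$. Since $\E P_a\le2\tau$, it follows that $\E_x\sum_aP_a(x)^2\le2\tau+\zeta$. The shift identification gives $I_{i+g}(\tilde x)=I_i(x)$, so all the $I_i$ have the same mean $m$. For small $\tau$, the inequalities of Markov and Chebyshev now show that all but an $\eps$ fraction of the $x$ satisfy
\[
\max_aP_a(x)\le\tau_0\qquad\text{and}\qquad\max_i|I_i(x)-m|\le\tau_0/3 .
\]

Each such $x$ has $\sum_iI_i(x)\ge2-\eps$. Indeed, if the sum is below $2$, then some $I_i(x)\le2/q\le\tau_0/3$. Then all $I_i(x)\le\tau_0$, and Lemma~\ref{lem:two} applies. Therefore $\cost(f)\ge(1-3\eps)(2-\eps)\ge2-7\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\gamma=\lfloor(1+2\eps)N\rfloor$. By Lemma~\ref{lem:yes}, a game of value at least $1-\eta$ gives a Yes instance. By Lemma~\ref{lem:no}, a game of value at most $\eta$ gives $\opt\ge(2-7\eps)N\ge(2-11\eps)\gamma$. Rescaling $\eps$ completes the proof.
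\end{proof}

\section{Open Problems}

\begin{enumerate}
\item Can the vertex deletions in Theorem~\ref{thm:edit} be avoided on graphs of unbounded degree, with a ratio independent of $w$? This would give an absolute constant without vertex-robustness, and would cover \textsc{Max-Cut} in full.
\item Our lower bound shows that Theorem~\ref{thm:main} is optimal as a general statement. What is the best constant for an individual problem such as \textsc{Dominating Set}?
\item What is the optimal loss, as a function of $w$, when closeness is measured in vertex deletions?
\end{enumerate}

\end{document}
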